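\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{conjecture}{Conjecture}[section]

\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Cyclotomic expansions for torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Explicit $q$-hypergeometric formulas are found for the coefficients in
Habiro's cyclotomic expansion of the colored Jones polynomial of the torus
knots $T(2^r,t)$, $t$ odd. Every summand in these formulas is a Laurent
polynomial. The case $t=3$ solves a problem of Bijaoui, Boden, Myers, Osburn,
Rushworth, Tronsgard and Zhou. The proof combines a sieve with the iteration of
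a base-changing transformation for $q$-binomial coefficients. For arbitrary
torus knots we prove that all cyclotomic coefficients are positive when
$0<q\leq 1$, and we conjecture a coefficientwise refinement.
\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

\subsection{Cyclotomic expansions}
By a theorem of Habiro \cite{Habiro08}, the colored Jones polynomial of a knot
$K$ has an expansion
\begin{equation}\label{Habiro}
J_N(K;q)=\sum_{n\geq 0}C_n(K;q)\,(q^{1+N},q^{1-N};q)_n,\qquad N\geq 1,
\end{equation}
in which the $C_n(K;q)\in\Z[q,q^{-1}]$ do not depend on the color $N$.
Here $J_N$ is normalized to be $1$ on the unknot, and we use the notation
\begin{equation*}
(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j),\qquad (a,b;q)_n=(a;q)_n(b;q)_n,\qquad
\qbin{n}{k}_q=\frac{(q;q)_n}{(q;q)_k(q;q)_{n-k}},
\end{equation*}
with the $q$-binomial coefficient taken to be zero unless $0\leq k\leq n$.

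The system \eqref{Habiro} is triangular, so that it determines the
\emph{cyclotomic coefficients} $C_n$. Its solution is
\begin{equation}\label{inverse}
C_n(K;q)=-q^{n+1}\sum_{N=1}^{n+1}
\frac{(-1)^Nq^{N(N-3)/2}(1-q^N)(1-q^{2N})}{(q;q)_{n+1-N}(q;q)_{n+1+N}}\,J_N(K;q).
\end{equation}
The summands on the right have poles at roots of unity, and nothing in the
formula shows that these cancel. The problem of finding the cyclotomic
expansion of a knot is that of replacing \eqref{inverse} by an explicit sum of
Laurent polynomials.

As an example let $T(s,t)$ be the torus knot of type $(s,t)$, where $s,t\geq 2$
are coprime, with chirality fixed by $J_2(T(2,3);q)=q+q^3-q^4$. (Nothing is
lost by this choice, since the mirror image of $K$ has cyclotomic coefficients
$q^{-n(n+1)}C_n(K;1/q)$.) For the trefoil the sum \eqref{inverse} collapses to
\begin{equation*}
C_n(T(2,3);q)=q^n.
\end{equation*}
Masbaum \cite{Masbaum03} derived this, together with the expansions of all
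twist knots, by skein theory. Hikami and Lovejoy \cite{HL15} used Bailey pairs
to treat the knots $T(2,t)$. We know of no earlier formula of this kind for a
family of torus knots with $s,t\geq 3$.

The knots $T(3,2^r)$ were singled out by Bijaoui \textit{et al.}
\cite{BBMORTZ21}. They had at their disposal a $q$-hypergeometric, but not
cyclotomic, expression for $J_N(T(3,2^r);q)$ due to Konan. In
\cite[Section~4]{BBMORTZ21} they ask for the cyclotomic expansion of these
knots for $r\geq 2$, and note that it is unclear whether Masbaum's method
applies.

To state our answer we need two definitions. For $k\leq n\leq 2k+1$ and
$\ell=n-k$ let
\begin{equation}\label{kappa}
\kappa_{n,k}(q)=(-1)^{\ell}q^{\ell(\ell-1)-\binom{n+1}{2}}
\qbin{n+1}{2\ell}_q(q,q^{2k+3};q^2)_{\ell},
\end{equation}
and let $\kappa_{n,k}(q)=0$ otherwise. If $Q=q^{1/m}$ and $f\in\Z[Q,Q^{-1}]$,
let $\langle f\rangle_m\in\Z[q,q^{-1}]$ be the sum of those terms of $f$ whose
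exponent is divisible by $m$. This sieve is linear over $\Z[q,q^{-1}]$.

\begin{theorem}\label{thm3}
Let $r\geq 1$, $m=2^{r-1}$ and $Q=q^{1/m}$. Then
\begin{equation*}
C_n(T(3,2^r);q)=(-1)^{r-1}\Bigl\langle Q^{-4(m^2-1)/3}
\sum_{n_1,\dots,n_{r-1}}Q^{n_1}\prod_{i=1}^{r-1}
\kappa_{n_i,n_{i+1}}\bigl(Q^{2^{i-1}}\bigr)\Bigr\rangle_m,
\end{equation*}
where $n_r=n$ and the sum is over $n_{i+1}\leq n_i\leq 2n_{i+1}+1$ for
$1\leq i<r$.
\end{theorem}

The sum is finite and each summand is a Laurent polynomial given as a product.
The number of summation variables is only the logarithm of the size of the
knot. The sieve plays the part of the congruence condition on the summation
variables in Konan's expression.

\subsection{Outline}
Section~\ref{sec2} contains two transformations. The first has a kernel with
nonnegative coefficients and supplies the starting point of our iteration. The
second changes the base from $q$ to $q^2$.

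In Section~\ref{sec3} we show that the colored Jones polynomial of $T(2^r,t)$
is a sieved form of this starting point in the base $q^{1/m}$. This leads to
Theorem~\ref{thmmain}, which gives the cyclotomic expansion for all odd $t$ and
contains Theorem~\ref{thm3}.

When neither $s$ nor $t$ is a power of $2$ we have no polynomial formula.
Section~\ref{sec4}, however, applies to all torus knots. There we prove that
$C_n(T(s,t);q)>0$ for $0<q\leq 1$, and we end with a conjecture.

\section{Two transformations}\label{sec2}

From now on we write
\begin{equation*}
P_n(x;q)=(qx,q/x;q)_n,
\end{equation*}
so that \eqref{Habiro} is an expansion in the $P_n(q^N;q)$. Note that
$P_n(q^N;q)=0$ for $n\geq N\geq 1$.

\subsection{A kernel with nonnegative coefficients}
Fix an odd integer $t=2p+1\geq 3$. For $i,j\geq 1$ and $n\geq 0$ define
\begin{equation*}
\Gamma_n(i,j)=\sum_{k=1}^{\min(i,j)}q^{(n+1)(i-k)+n(j-k)}.
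\end{equation*}
We also set $v_i=x^{-i}-q^ix^i$, so that $v_0=0$, and
$E_n(x)=(qx,1/x;q)_n$.

\begin{lemma}\label{lemGreen}
For $1\leq i\leq p$ and $n\geq 0$,
\begin{equation}\label{Green}
E_nv_i=\Gamma_n(i,p+1)\,E_n\,(v_{p+1}-q^{n+1}v_p)
+\sum_{j=1}^p\Gamma_n(i,j)\,E_{n+1}v_j.
\end{equation}
\end{lemma}

\begin{proof}
Put $w_k=v_k-q^{n+1}v_{k-1}$ and
$\lambda=E_{n+1}/E_n=1+q^{2n+1}-q^n(x^{-1}+qx)$. From
$(x^{-1}+qx)v_j=v_{j+1}+qv_{j-1}$ we get $\lambda v_j=w_j-q^nw_{j+1}$. Two
telescoping sums now give
\begin{equation*}
v_i=\sum_{k=1}^iq^{(n+1)(i-k)}w_k\quad\text{and}\quad
w_k=q^{n(p+1-k)}w_{p+1}+\sum_{j=k}^pq^{n(j-k)}\lambda v_j.
\end{equation*}
Insert the second into the first and multiply by $E_n$.
\end{proof}

The last sum in \eqref{Green} is made up of terms like the left-hand side, with
$n$ increased by one, so the lemma can be iterated. For $1\leq\rho\leq p$ the
iteration produces the polynomials
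\begin{equation}\label{Ddef}
D_n^{(\rho)}(q)=\sum_{i_1,\dots,i_n=1}^p\;\prod_{j=0}^n\Gamma_j(i_j,i_{j+1}),
\qquad i_0=\rho,\quad i_{n+1}=p+1,
\end{equation}
whose coefficients are nonnegative.

To identify these as cyclotomic coefficients let $b=t-2\rho$ and
\begin{equation*}
\eps_{\rho}(a)=\begin{cases}
1&\text{if $a\equiv\pm(t-2\rho)\pmod{4t}$},\\
-1&\text{if $a\equiv\pm(t+2\rho)\pmod{4t}$},\\
0&\text{otherwise},
\end{cases}
\end{equation*}
and define, for $N\geq 1$,
\begin{equation}\label{Kdef}
K_N^{(\rho)}(q)=\frac{q^{-(b+1)/2}}{1-q^N}
\sum_{0<a<2tN}\eps_{\rho}(a)\,q^{N(a+1)/2-(a^2-b^2)/(8t)}.
\end{equation}

\begin{lemma}\label{lemseed}
For $1\leq\rho\leq p$ and $N\geq 1$,
\begin{equation*}
K_N^{(\rho)}(q)=\sum_{n\geq 0}D_n^{(\rho)}(q)P_n(q^N;q).
\end{equation*}
\end{lemma}

\begin{proof}
Let $u_N=(1-q^N)K_N^{(\rho)}(q)$ and $u_0=0$. In the sum for $u_{N+1}$ separate
the two terms $a=t\mp 2\rho$ with $a<2t$. In the remaining terms replace $a$ by
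$a+2t$ and use $\eps_{\rho}(a+2t)=-\eps_{\rho}(a)$. With $x=q^N$ this gives
\begin{equation}\label{rec}
u_{N+1}+q^{p+1}x^{t}u_N=x^{p+1}v_{\rho},\qquad N\geq 0.
\end{equation}

It suffices to show that
$\tilde u_N=(1-q^N)\sum_{n<N}D_n^{(\rho)}(q)P_n(q^N;q)$, for which
$\tilde u_0=0$, satisfies the same recurrence. We have
\begin{equation*}
(1-x)P_n(x;q)=(q^n-x)E_n(x),\qquad (1-qx)P_n(qx;q)=(1-q^{n+1}x)E_n(x).
\end{equation*}
Hence, for $x=q^N$,
\begin{align*}
\tilde u_{N+1}+q^{p+1}x^t\tilde u_N
&=\sum_{n=0}^ND_n^{(\rho)}E_n
\bigl(1-q^{n+1}x+q^{p+1}x^{2p+1}(q^n-x)\bigr)\\
&=x^{p+1}\sum_{n=0}^ND_n^{(\rho)}E_n\,(v_{p+1}-q^{n+1}v_p).
\end{align*}
Apply Lemma~\ref{lemGreen} to $v_{\rho}=E_0v_{\rho}$ successively for
$n=0,\dots,N$. This shows that the last sum differs from $v_{\rho}$ by a
multiple of $E_{N+1}(x)$, which vanishes at $x=q^N$.
\end{proof}

\begin{remark}
We shall see that $K_N^{(1)}(q)=J_N(T(2,t);q)$. This case, and its extension by
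a parameter such as $\rho$, go back to Hikami and Lovejoy \cite{HL15}. They
obtain a different sum, in which the number of variables depends on $t$ rather
than on $n$. For $t=3$ we have $\Gamma_j(1,1)=1$ and $\Gamma_n(1,2)=q^n$, so
that $D_n^{(1)}(q)=q^n$.
\end{remark}

\subsection{A quadratic transformation}
Our second transformation has the kernel \eqref{kappa}.

\begin{lemma}\label{lemquad}
For $n\geq 0$,
\begin{equation}\label{quad}
P_n(x;q)=\sum_{k}\kappa_{n,k}(q)P_k(x;q^2).
\end{equation}
\end{lemma}

\begin{proof}
The $q$-Pfaff--Saalsch\"utz sum \cite[Eq. (II.12)]{GR04} may be written as the
$q$-Taylor expansion \cite{Ismail95}
\begin{equation}\label{Taylor}
(ax,a/x;q)_j=\sum_{i=0}^j\Bigl(\frac{a}{c}\Bigr)^i\qbin{j}{i}_q
(a/c,acq^i;q)_{j-i}\,(cx,c/x;q)_i.
\end{equation}
Let $h=\lfloor n/2\rfloor$ and $j=n-h$. Separating even and odd powers of $q$,
\begin{equation*}
P_n(x;q)=P_h(x;q^2)\,(qx,q/x;q^2)_j.
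\end{equation*}
Expand the second factor by \eqref{Taylor} in base $q^2$, with $a=q$ and
$c=q^{2h+2}$. Since $P_h(x;q^2)(cx,c/x;q^2)_i=P_{h+i}(x;q^2)$, the coefficient
of $P_k(x;q^2)$, for $k=h+i$ and $\ell=j-i=n-k$, is
\begin{multline*}
q^{-(2h+1)i}\qbin{j}{\ell}_{q^2}(q^{-2h-1},q^{2k+3};q^2)_{\ell}\\
=(-1)^{\ell}q^{\ell(\ell-1)-(2h+1)j}\,
\frac{(q^{2j+2-2\ell},q^{2h+3-2\ell};q^2)_{\ell}}{(q^2;q^2)_{\ell}}\,
(q^{2k+3};q^2)_{\ell}.
\end{multline*}
For either parity of $n$ we have $\{2j,2h+1\}=\{n,n+1\}$. Therefore
$(2h+1)j=\binom{n+1}{2}$, and the fraction equals
\begin{equation*}
\frac{(q^{n+2-2\ell};q)_{2\ell}}{(q^2;q^2)_{\ell}}
=\qbin{n+1}{2\ell}_q(q;q^2)_{\ell}.
\end{equation*}
Finally, $h\leq k\leq n$ is equivalent to $k\leq n\leq 2k+1$.
\end{proof}

\begin{remark}
Multiply \eqref{quad} by $1-x$ and compare coefficients of $x^j$, using the
$q$-binomial theorem. The lemma then takes the form
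\begin{equation*}
\sum_k\kappa_{n,k}(q)\qbin{2k+1}{k+j}_{q^2}
=q^{-\binom{j}{2}}\qbin{2n+1}{n+j}_q,
\end{equation*}
with a kernel that does not depend on $j$. The technique of iterating
base-changing transformations of this shape is due to Bressoud, Ismail and
Stanton \cite{BIS00} and to Berkovich and Warnaar \cite{BW05}.
\end{remark}

\section{The knots $T(2^r,t)$}\label{sec3}

\subsection{Morton's formula}
For coprime $s,t\geq 2$ put
\begin{equation*}
M=st\quad\text{and}\quad\gamma=\frac{s^2+t^2-M^2}{4M}.
\end{equation*}
The only topological input we need is the formula \cite{Morton95,RJ93}
\begin{equation*}
J_N(T(s,t);q)=\frac{q^{M(N^2-1)/4}}{q^{-N/2}-q^{N/2}}
\sum_jq^{-Mj^2}\bigl(q^{(s+t)j-1/2}-q^{(s-t)j+1/2}\bigr),
\end{equation*}
where $j$ runs from $-(N-1)/2$ to $(N-1)/2$ in steps of one. After completing
squares it reads
\begin{multline}\label{Morton}
(q^{-N/2}-q^{N/2})J_N(T(s,t);q)\\
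=q^{\gamma+MN^2/4}\sum_j
\bigl(q^{-(2Mj-s-t)^2/(4M)}-q^{-(2Mj-s+t)^2/(4M)}\bigr).
\end{multline}

In the two terms on the right set $a=MN-2Mj+s\pm t$, so that the exponent of
$q$ becomes $\gamma+a(2MN-a)/(4M)$. Because $s+t<M$, the variable $a$ runs
through all integers between $0$ and $2MN$ that are congruent to $M+s\pm t$
modulo $2M$. The value $a=MN$ does not occur. Replacing each $a>MN$ by $2MN-a$
leaves the exponent unchanged, and yields
\begin{equation}\label{Morton2}
(1-q^N)J_N(T(s,t);q)=\sum_{0<a<MN}\chi(a)\,q^{N(a+1)/2+\gamma-a^2/(4M)}.
\end{equation}
Here $\chi(a)=\alpha\beta$ if $a\equiv M+\alpha s+\beta t\pmod{2M}$ with
$\alpha,\beta\in\{1,-1\}$, and $\chi(a)=0$ otherwise.

\subsection{The sieve}
For the rest of this section $t=2p+1\geq 3$ is odd, $r\geq 1$, and
\begin{equation*}
s=2^r,\qquad m=2^{r-1},\qquad Q=q^{1/m}.
\end{equation*}
There are unique $\rho\in\{1,\dots,p\}$ and $\eta\in\{1,-1\}$ such that
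$m\equiv\eta\rho\pmod{t}$. In terms of these we define
\begin{equation}\label{sigmae}
\sigma=(-1)^{\rho+1}\eta\quad\text{and}\quad
e=\frac{m^2-\rho^2}{2t}-\frac{t(m^2-1)+\rho-1}{2}.
\end{equation}

\begin{lemma}\label{lemsieve}
The number $e$ is an integer, and for $N\geq 1$,
\begin{equation*}
J_N(T(2^r,t);q)=\sigma\bigl\langle Q^eK_{mN}^{(\rho)}(Q)\bigr\rangle_m.
\end{equation*}
\end{lemma}

\begin{proof}
We begin by comparing $\chi$ and $\eps_{\rho}$. Since $t$ is odd, the Chinese
remainder theorem shows that $\chi(a)=\alpha\beta$ if
\begin{equation*}
a\equiv\alpha s\pmod{t}\quad\text{and}\quad a\equiv\beta t\pmod{2s}.
\end{equation*}
An inspection of the four classes $\pm t\pm 2\rho$, using
$s\equiv 2\eta\rho\pmod{t}$, shows that $\sigma\eps_{\rho}(a)=\alpha\beta$ if
\begin{equation*}
a\equiv\alpha s\pmod{t}\quad\text{and}\quad a\equiv\beta t\pmod{4}.
\end{equation*}
Each function vanishes when its conditions hold for no choice of signs.
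As $s$ is a power of $2$, an odd integer $a$ satisfies $a\equiv\pm t\pmod{2s}$
if and only if $a^2\equiv t^2\pmod{4s}$. Consequently
\begin{equation}\label{chieps}
\chi(a)=\begin{cases}
\sigma\eps_{\rho}(a)&\text{if $a^2\equiv t^2\pmod{4s}$},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

Next let
\begin{equation*}
\theta(a)=m\Bigl(\gamma-\frac{a^2}{4M}\Bigr)=\frac{s^2(1-t^2)+t^2-a^2}{8t},
\end{equation*}
and suppose that $\eps_{\rho}(a)\neq 0$. Then $a$ is odd and
$a^2\equiv s^2\pmod{t}$, so $\theta(a)$ is an integer. Moreover $8m=4s$ divides
$s^2(1-t^2)$. Thus $m$ divides $\theta(a)$ exactly when
$a^2\equiv t^2\pmod{4s}$.

A direct calculation gives $e=\theta(b)+(b+1)/2$ for $b=t-2\rho$, and hence
$e\in\Z$. Since $2tm=M$, definition \eqref{Kdef} now becomes
\begin{equation*}
(1-q^N)\,Q^eK_{mN}^{(\rho)}(Q)
=\sum_{0<a<MN}\eps_{\rho}(a)\,q^{N(a+1)/2}\,Q^{\theta(a)}.
\end{equation*}
By Lemma~\ref{lemseed}, $K_{mN}^{(\rho)}(Q)$ is a Laurent polynomial in $Q$.
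Apply $\sigma\langle\,\cdot\,\rangle_m$ to both sides. The factors $1-q^N$ and
$q^{N(a+1)/2}$ pass through the sieve. By \eqref{chieps}, what remains on the
right is the right-hand side of \eqref{Morton2}.
\end{proof}

\subsection{The main result}
We can now state the cyclotomic expansion of $T(2^r,t)$.

\begin{theorem}\label{thmmain}
Let $t\geq 3$ be odd, $r\geq 1$, $m=2^{r-1}$ and $Q=q^{1/m}$. Let $\rho$,
$\sigma$ and $e$ be as in \eqref{sigmae}. Then
\begin{equation}\label{main}
C_n(T(2^r,t);q)=\sigma\Bigl\langle Q^e\sum_{n_1,\dots,n_{r-1}}
D_{n_1}^{(\rho)}(Q)\prod_{i=1}^{r-1}
\kappa_{n_i,n_{i+1}}\bigl(Q^{2^{i-1}}\bigr)\Bigr\rangle_m,
\end{equation}
where $n_r=n$, the sum is over $n_{i+1}\leq n_i\leq 2n_{i+1}+1$ for
$1\leq i<r$, and $D_n^{(\rho)}$ and $\kappa_{n,k}$ are given by \eqref{Ddef}
and \eqref{kappa}.
\end{theorem}

\begin{proof}
Write $A_n(Q)$ for the sum in \eqref{main}. Since $Q^{mN}=q^N$,
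Lemma~\ref{lemseed} gives
\begin{equation*}
K_{mN}^{(\rho)}(Q)=\sum_{n_1<mN}D_{n_1}^{(\rho)}(Q)P_{n_1}(q^N;Q).
\end{equation*}
Keeping $x=q^N$ fixed, apply Lemma~\ref{lemquad} in the bases
$Q,Q^2,\dots,Q^{m/2}$ in turn. After these $r-1$ steps the right-hand side is a
combination of the $P_n(q^N;q)$, and those with $n\geq N$ vanish. If $n<N$, the
inequalities $n_i+1\leq 2(n_{i+1}+1)$ already force $n_1<mN$. Therefore
\begin{equation*}
K_{mN}^{(\rho)}(Q)=\sum_{n<N}A_n(Q)P_n(q^N;q).
\end{equation*}
Each $P_n(q^N;q)$ lies in $\Z[q,q^{-1}]$ and so commutes with the sieve. By
Lemma~\ref{lemsieve},
\begin{equation*}
J_N(T(2^r,t);q)=\sum_{n<N}\sigma\bigl\langle Q^eA_n(Q)\bigr\rangle_m
P_n(q^N;q)
\end{equation*}
for all $N\geq 1$. The coefficients in \eqref{Habiro} are unique, and the
theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
For $t=3$ we have $\rho=1$, $\sigma=\eta=(-1)^{r-1}$, $e=-4(m^2-1)/3$ and
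$D_n^{(1)}(Q)=Q^n$.
\end{proof}

The simplest new case is $T(3,4)$, for which we obtain the single sum
\begin{equation*}
C_n(T(3,4);q)=-\Bigl\langle\sum_{\ell=0}^{n+1}(-1)^{\ell}
Q^{\ell(\ell-1)-\binom{n+\ell}{2}-4}\qbin{n+\ell+1}{2\ell}_Q
(Q,Q^{2n+3};Q^2)_{\ell}\Bigr\rangle_2
\end{equation*}
with $Q=q^{1/2}$. It gives $C_0=1$, $C_1=q+q^2+q^3+q^4+q^5$ and
\begin{multline}\label{C2}
C_2=q^2+q^3+2q^4+2q^5+3q^6+2q^7+2q^8\\
+2q^9+2q^{10}+q^{11}+q^{12}+q^{14}.
\end{multline}

\section{Positivity}\label{sec4}

For $r=1$ Theorem~\ref{thmmain} reduces to $C_n(T(2,t);q)=D_n^{(1)}(q)$, which
has nonnegative coefficients. For $r\geq 2$ the kernel \eqref{kappa} introduces
signs, but none survive in the above examples. In this section we give two
positivity results that hold for all torus knots.

\subsection{Real values of $q$}

\begin{theorem}\label{thmpos}
Let $s,t\geq 2$ be coprime and $n\geq 0$. Then $C_n(T(s,t);q)>0$ for
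$0<q\leq 1$.
\end{theorem}

The proof expresses $J_N$ as a Gaussian transform of the reciprocal of the
Alexander polynomial, and then shows that this transform preserves complete
monotonicity. Let
\begin{equation*}
\varphi(w)=\frac{\sinh sw\,\sinh tw}{\sinh Mw}\quad\text{and}\quad
u(\tau,w)=\frac{1}{\sqrt{\pi}}\int_{-\infty}^{\infty}
e^{-y^2}\varphi(w+2y\sqrt{\tau})\,dy
\end{equation*}
for $\tau\geq 0$. Since $s+t<M$, the odd function $\varphi$ is holomorphic and
bounded in the strip $\lvert\operatorname{Im}w\rvert<\pi/(2M)$. The same is
true of $u$, with a bound independent of $\tau$. Moreover $u(0,w)=\varphi(w)$
and $u_{\tau}=u_{ww}$.

The quotient $u/\sinh w$ is even in $w$, so we may write
\begin{equation*}
\frac{u(\tau,w)}{\sinh w}=F(\tau,z),\qquad z=\sinh^2w,
\end{equation*}
with $F$ holomorphic in $z$ near $[0,\infty)$. By Cauchy's formula all
$z$-derivatives of $F$ are continuous on $[0,\infty)^2$.

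The following is a form of the integral representation of Rozansky
\cite{Rozansky97} and Kashaev and Tirkkonen \cite{KT03}.

\begin{lemma}\label{lemGauss}
Let $q=e^{-h}$ with $h>0$, and $z_N=\sinh^2(Nh/2)$. Then
\begin{equation*}
J_N(T(s,t);q)=q^{\gamma}F\bigl(h/(4M),z_N\bigr).
\end{equation*}
\end{lemma}

\begin{proof}
Put $\tau=h/(4M)$, and let $\mathbb{E}$ denote the average over $v$ against the
centered Gaussian measure of variance $2\tau$. Thus
$\mathbb{E}\,e^{kv}=q^{-k^2/(4M)}$. Expanding the square in the heat kernel and
using that $\varphi$ is odd,
\begin{equation*}
u(\tau,Nh/2)=q^{MN^2/4}\,\mathbb{E}\bigl(\varphi(v)e^{MNv}\bigr)
=q^{MN^2/4}\,\mathbb{E}\bigl(\varphi(v)\sinh MNv\bigr).
\end{equation*}
With $j$ ranging as in \eqref{Morton},
\begin{equation*}
2\varphi(v)\sinh MNv=\bigl(\cosh(s+t)v-\cosh(s-t)v\bigr)\sum_je^{2Mjv}.
\end{equation*}
Average term by term and use the symmetry $j\to-j$. This shows that
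$2q^{\gamma}u(\tau,Nh/2)$ is the right-hand side of \eqref{Morton}. The
left-hand side is $2\sinh(Nh/2)J_N$.
\end{proof}

\begin{lemma}\label{lemcm}
Let $G_n=(-1)^n\partial^nF/\partial z^n$. Then $G_n(\tau,z)\geq 0$ for all
$n\geq 0$ and $\tau,z\geq 0$, with strict inequality when $\tau=0$.
\end{lemma}

\begin{proof}
The reciprocal of $F(0,z)$ is $\sinh Mw\sinh w/(\sinh sw\sinh tw)$. This is a
polynomial in $z$ of degree $(s-1)(t-1)/2$ with constant term $1$. Its zeros
come from $w=\pi\mathrm{i}k/M$ with $k$ divisible by neither $s$ nor $t$. Hence
\begin{equation*}
F(0,z)=\prod_{\substack{0<k<M/2\\ s\nmid k,\ t\nmid k}}
\Bigl(1+\frac{z}{\sin^2(\pi k/M)}\Bigr)^{-1},
\end{equation*}
and $G_n(0,z)>0$ by the Leibniz rule.

In terms of $F$ the heat equation reads
\begin{equation*}
F_{\tau}=4z(1+z)F_{zz}+(6+8z)F_z+F.
\end{equation*}
Differentiating $n$ times, we find that $H=e^{-((2n+1)^2+1)\tau}G_n$ satisfies
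\begin{equation}\label{pde}
H_{\tau}=4z(1+z)H_{zz}+\bigl(6+4n+(8+8n)z\bigr)H_z-H
\end{equation}
for $\tau>0$ and $z\geq 0$. Each $w$-derivative of $u$ is bounded for real $w$,
uniformly in $\tau$, and $\partial_z=(\sinh 2w)^{-1}\partial_w$. It follows
that $H\to 0$ as $z\to\infty$, uniformly in $\tau$.

Suppose that $H$ takes a negative value on $[0,\tau_1]\times[0,\infty)$. Then
it attains a negative minimum there, at a point $(\tau_0,z_0)$ with
$\tau_0>0$, and at this point $H_{\tau}\leq 0$. If $z_0>0$, then $H_z=0$ and
$H_{zz}\geq 0$. If $z_0=0$, then $H_z\geq 0$ and the coefficient of $H_{zz}$
vanishes. In both cases the right-hand side of \eqref{pde} is positive, which
is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmpos}]
Since $C_0=1$ we may assume $n\geq 1$. For $q=e^{-h}<1$ we have
\begin{equation*}
P_n(q^N;q)=(-4)^nq^{\binom{n+1}{2}}\prod_{j=1}^n(z_N-z_j).
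\end{equation*}
By Lemma~\ref{lemGauss}, the expansion \eqref{Habiro} is thus Newton's
interpolation formula for $q^{\gamma}F(\tau,\cdot\,)$, with $\tau=h/(4M)$, at
the nodes $z_1<z_2<\cdots$. The Hermite--Genocchi formula for divided
differences gives
\begin{equation}\label{HG}
C_n(T(s,t);q)=4^{-n}q^{\gamma-\binom{n+1}{2}}
\int G_n(\tau,y_1z_1+\dots+y_{n+1}z_{n+1})\,dy_1\cdots dy_n,
\end{equation}
where the integral is over $y_i\geq 0$ with $y_1+\dots+y_{n+1}=1$.

The integrand is nonnegative by Lemma~\ref{lemcm}. If the integral were zero,
the analytic function $G_n(\tau,\cdot\,)$ would vanish identically. Then
$F(\tau,\cdot\,)$ would be a polynomial tending to $0$ at infinity, hence zero,
contrary to $J_1=1$. This settles the case $0<q<1$. Letting $h\to 0$ in
\eqref{HG} gives $C_n(T(s,t);1)=4^{-n}G_n(0,0)/n!>0$.
\end{proof}

\subsection{Nonnegative coefficients}
For $n=1$ more is true.

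\begin{proposition}\label{propC1}
For all coprime $s,t\geq 2$, the polynomial $C_1(T(s,t);q)$ has nonnegative
coefficients.
\end{proposition}

\begin{proof}
Let $g=(s-1)(t-1)/2$. By \eqref{inverse} and Morton's formula,
\begin{equation}\label{C1}
q^{-1}C_1=\frac{1-q^2-q^g(1-q^{s+1}-q^{t+1}+q^{s+t})}{(q;q)_3}.
\end{equation}
By Habiro's theorem this is a polynomial, and its degree is $d=g+s+t-6$. In
degrees below $g$ it agrees with $1/((1-q)(1-q^3))$. It remains to consider the
coefficient of $q^{d-k}$ for $0\leq k\leq s+t-6$.

Let $p_3(k)$ be the coefficient of $q^k$ in $1/(q;q)_3$. Replacing $q$ by $1/q$
in \eqref{C1} shows that the required coefficient is
\begin{equation*}
p_3(k)-p_3(a)-p_3(b),\qquad a=k-s+1,\quad b=k-t+1.
\end{equation*}
If $a$ or $b$ is negative, this is nonnegative because $p_3$ is nondecreasing.
Otherwise we use $k\geq a+b+4$ together with the classical estimate
$\lvert p_3(k)-(k+3)^2/12\rvert\leq 1/3$ for $k\geq 0$. They give
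\begin{equation*}
p_3(k)-p_3(a)-p_3(b)\geq\frac{(a+b+7)^2-(a+3)^2-(b+3)^2}{12}-1
\geq\frac{31}{12}-1>0.\qedhere
\end{equation*}
\end{proof}

The case $s=2$, the example \eqref{C2}, Theorem~\ref{thmpos} and
Proposition~\ref{propC1} all point to the following statement, which we have
not been able to prove.

\begin{conjecture}
For all coprime $s,t\geq 2$ and all $n\geq 0$, the cyclotomic coefficient
$C_n(T(s,t);q)$ is a polynomial in $q$ with nonnegative coefficients.
\end{conjecture}

For $s=2^r$, Theorem~\ref{thmmain} turns this into a sign condition on an
explicit polynomial: all coefficients of $Q^eA_n(Q)$ at exponents divisible by
$m$ should be zero or have the sign $\sigma$.

\end{document}
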